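# Critical fitness and regulation effects in the Bak-Sneppen market to all orders in 1/d

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical fitness of the Bak-Sneppen model on the $d$-dimensional lattice has an asymptotic expansion to all orders in $1/(2d)$, with rational coefficients. It begins
$$f_c=\frac1{2d}+\frac{2}{3(2d)^2}+\frac{11}{6(2d)^3}+O(d^{-4}).$$
We also prove that $f_c$ decreases strictly from every dimension to the next. It follows that the most efficient regulation level of the market decreases with the dimension, while its relative effect increases to one half.

## 1. Introduction

A market in which the weakest company is repeatedly replaced, together with its close competitors, organizes itself into a state where almost every company lies above a critical fitness $f_c$. This is the mechanism of the Bak-Sneppen model [1]. Cuniberti, Valleriani and Vega [2] added a regulation that penalizes rapid growth. Yamano [3] simulated a regulated market in dimensions $d\le7$. He reported $f_c\sim d^{-1.1}$, and found that the effect of regulation and its most efficient level both fall as $d$ grows.

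Hénard [4], completing a program of Meester and Znamenski [5], recently proved that the critical fitness exists in every dimension and equals the threshold for infinite avalanches. Gillett, Meester and Nuyens [6] placed that threshold between $1/(2d+1)$ and the site percolation threshold. These bounds give $f_c\sim1/(2d)$ but do not determine any further term.

Here we obtain the expansion of $f_c$ to every order and compute three terms. We prove strict monotonicity for all $d\ge1$, and apply both results to the regulated market.

## 2. Model

Companies occupy the sites of a $d$-dimensional torus and have fitnesses in $[0,1]$. At each step the least fit company and its $2d$ neighbors draw independent uniform fitnesses. Under a regulation $\eta\in[0,1)$, each company whose new fitness exceeds $\eta$ draws once more and keeps the second value. This is how we read the rule of [3]. The free market is $\eta=0$.

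We write
$$\Delta=2d,\qquad \varepsilon=1/\Delta,\qquad N=\{0,\pm e_1,\dots,\pm e_d\},$$
and $|x|$ for the $\ell^1$ norm. In the free market we measure fitness by $t=-\log(1-f)$, and put $s=\Delta t$.

A $t$-avalanche on $\mathbb Z^d$ starts with all fitnesses above $t$ and a forced update at the origin. It runs until all fitnesses again exceed $t$. Let $F=F_t$ be the set of *centers* of its updates. This set is connected, and the *range* of the avalanche is $\xi=F+N$. Let $R(t)=E|\xi|$, and let $D(t)$ be the mean number of updates.

We use three known facts, from Theorems 1.1 and 1.2 and Section 2 of [4]. The third goes back to [5,7].

**(A)** There is $t_c=t_c(d)\in(0,\infty)$ such that, as the torus grows, the stationary fitnesses at any fixed sites converge in law to independent uniform variables on $[f_c,1]$. Here $f_c=f_c(d)=1-e^{-t_c}$.

**(B)** We have $t_c=\sup\{t:R(t)<\infty\}=\sup\{t:D(t)<\infty\}$, and $(t_c-t)R(t)\le10$ for $t<t_c$.

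**(C)** As $t$ increases, each site $y$ in the range of a finite avalanche triggers, at rate one, an independent $t$-avalanche started at $y$. The new avalanche is appended to the old one, so $F$ jumps to $F\cup(y+\tilde F)$, where $\tilde F$ is an independent copy of $F_t$. Also $F_0=\{0\}$. Below $t_c$, $R$ is continuous and $D'=RD$.

If $D_n$ is the mean duration truncated at $n$, then (C) gives $D_n'\le(\Delta+1)D_n^2$. Hence $t_c-t\ge1/((\Delta+1)D(t))$. In particular,
$$t_c\ge\frac1{\Delta+1},\qquad D(t)\to\infty\ \text{ as }t\uparrow t_c.\tag{1}$$

## 3. Results

### 3.1. Histogram of the fitness

Under regulation, the new fitnesses are independent with distribution function
$$\Phi_\eta(f)=\min(f,\eta)+(1-\eta)f.$$
As is well known, the dynamics depends only on the order of the fitnesses. Applying $\Phi_\eta$ to every fitness therefore turns the regulated market into the free one. By (A), the limiting histogram has density $\Phi_\eta'(f)/(1-f_c)$ above
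$$f_c(d,\eta)=\Phi_\eta^{-1}(f_c)=\max\Big\{\frac{f_c}{2-\eta},\ \frac{f_c-\eta}{1-\eta}\Big\},\tag{2}$$
and vanishes below it. All dependence on the dimension thus enters through $f_c(d)$.

### 3.2. Critical fitness against the dimension

**Theorem 1.** *There are rational numbers $a_1,a_2,\dots$ such that, for every $M$,*
$$f_c(d)=\sum_{n=1}^M\frac{a_n}{(2d)^n}+O(d^{-M-1})\qquad(d\to\infty).$$
*The first three are $a_1=1$, $a_2=2/3$ and $a_3=11/6$.*

**Theorem 2.** *For every $d\ge1$,*
$$t_c(d)-t_c(d+1)\ge\frac1{4(2d+1)^2}.$$
*In particular, $f_c(d+1)<f_c(d)$.*

By Theorem 1, the order $d^{-2}$ in Theorem 2 is sharp. We prove Theorem 1 in Sections 3.3–3.6 and Theorem 2 in Section 3.7.

### 3.3. Exact equations

Put $\theta=R/((\Delta+1)D)$, so that $\theta\le1$ and $\theta(0)=1$. Since $D'=RD$,
$$(\Delta+1)\int_0^t\theta(u)\,du=1-\frac1{D(t)}.\tag{3}$$
The right side tends to one at $t_c$, so it will suffice to expand $\theta$.

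Define the translation invariant measure
$$\Psi(\cdot)=\frac1{(\Delta+1)D}\sum_yP(y+F\in\cdot).$$
Under $\Psi$ we again call the set $F$ and put $\xi=F+N$. For finite sets $A\ne\emptyset$ and $B$, let
$$\varphi^y(A|B)=P\big(A\subset y+\xi,\ B\cap(y+\xi)=\emptyset\big),\qquad \psi(A|B)=\Psi(A\subset\xi,\ B\cap\xi=\emptyset),$$
and $\varphi=\varphi^0$. We omit braces and empty sets $B$. Also put
$$g(x)=\varphi(x),\qquad h(x)=\psi(0,x),$$
$$G^y(B)=P(B\cap(y+\xi)\ne\emptyset),\qquad I(y;B)=\Psi(y\in\xi,\ B\cap\xi\neq\emptyset).$$
Then $h(0)=\theta$. Splitting according to the first point of $B$ that is covered writes $G^y$ as a finite sum of functions $\varphi^y$, and $I$ as a finite sum of functions $\psi$.

For $\chi=\varphi$ or $\psi$, and $t<t_c$,
$$\chi'(A|B)=\sum_y\Big[\sum_{\emptyset\ne A'\subset A}\chi\big((A\setminus A')\cup y\,\big|\,B\cup A'\big)\,\varphi^y(A'|B)-\chi(A\cup y|B)\,G^y(B)\Big],\tag{4}$$
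with one convention: *for $\chi=\psi$ and $A'=A$, the first factor is replaced by $-I(y;A\cup B)$.*

For $\varphi$ this is (C), with $A'$ the part of $A$ newly covered by the avalanche at $y$. For $\psi$ we sum over translations; the sums are bounded by constant multiples of $R^2$. Differentiating $1/D$ adds the term
$$-R\,\psi(A|B)=-\theta\sum_y\varphi^y(A|B).$$
It combines with the term $A'=A$, because $\psi(y|A\cup B)-\theta=-I(y;A\cup B)$. A special case of (4) is
$$\theta'=-\sum_yh(y)g(y).\tag{5}$$

### 3.4. Bounds near the critical fitness

Fix $M\ge1$ and define $T<t_c$ by $D(T)=\Delta^M$. Through Section 3.6, estimates are for large $d$, uniformly in $t\le T$. Constants may depend on $M$ and on the fixed integers and finite sets involved.

Let $U=U_t$ be the convolution exponential of $\int_0^tg_u\,du$, and let $\tau=1_N*U$. Both are nonnegative, even, and increasing in $t$, and $\sum_xU(x)=D$. Since $g'\le g*g$, we have $g\le\tau$.

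We first need an analogue of the tree-graph inequality of Aizenman and Newman [8]. Consider rooted trees with leaves $x_1,\dots,x_m$ in which every inner vertex, including the root, has at least two children. Assign the following weights:

- $U(w)$ to the root, placed at $w$;
- $\tau$ to each edge ending in a leaf;
- $t\,\tau*U$ to every other edge.

Edge weights are evaluated at the displacement along the edge. The *value* of the tree is the product of its weights, summed over the positions of the inner vertices.

**Lemma 1.** *For $m\ge2$, $\varphi(x_1,\dots,x_m)$ is at most $C_m$ times the sum of the values of these trees, with $C_2=1$. In particular, $h\le\tau*\tau/(\Delta+1)$.*

*Proof.* By (C),
$$\varphi'(x_1,\dots,x_m)\le\sum_{\emptyset\ne L\subset\{1,\dots,m\}}\sum_y\varphi(x_{L^c},y)\,\varphi^y(x_L).$$
The terms with $|L|=1$ convolve one variable with $g$. The term with $|L|=m$ convolves with $g$ along the diagonal. These operators are positive and commute. Their evolution from level $u$ to level $t$ changes a root weight $U_u$ into $U_t$, and leaf weights $\tau_u$ into $\tau_t$.

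Apply Duhamel's formula and induct on $m$. The initial condition gives the tree with one inner vertex. In a term with $2\le|L|<m$, both factors have fewer than $m$ points. The sum over $y$ joins their trees by an edge of weight $\tau_u*U_u\le\tau_t*U_t$, and integration over $u$ supplies the factor $t$. Summing the case $m=2$ over translations gives the bound on $h$. ∎

**Lemma 2.** *We have $\theta=1-O(\varepsilon^{1/2})$. If $k$ is a random wave vector with independent coordinates and $E\cos k_i\le1/2$, then $E\,\hat U(k)^m=O(1)$ for every $m$. Moreover,*
$$\sup_x\,(1_N^{*i}*U^{*j})(x)=O(\Delta^{i/2}).\tag{6}$$

*Proof.* Suppose that $\theta\ge0.999$ on $[0,t]$, where $t\le T$. Then $(\Delta+1)t\le1.002$ by (3).

Write $g'=g*g-\pi$, where $\pi(x)=\sum_y\varphi(x,y)g(x-y)$. By (5),
$$|\hat\pi|\le\sum_x\pi(x)=-R\theta'/\theta.$$
The positive function $V=1/\hat U=\exp(-\int\hat g)$ satisfies $V''=\hat\pi V$. Hence
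$$V(t)=1-t\,\hat1_N+\int_0^t(t-u)\,\hat\pi_uV(u)\,du.$$
By (B), the integral has modulus at most $10\log(1/0.999)\max V\le0.011\max V$. The same holds at all earlier levels, so $\max_{[0,t]}V\le2.1$. It follows that $V\ge1/5$ whenever $\hat1_N(k)\le\frac34(\Delta+1)$.

By Hoeffding's inequality the remaining $k$ have probability at most $e^{-cd}$, and there $\hat U\le D\le\Delta^M$. This proves the moment bound. For uniform $k$ we also have $E|\hat1_N|^m=O(\Delta^{m/2})$. Fourier inversion and the Cauchy-Schwarz inequality give (6).

Finally, (5) and Lemma 1 give $-\theta'\le\tau^{*3}(0)/(\Delta+1)=O(\Delta^{1/2})$. Thus $\theta=1-O(\varepsilon^{1/2})$ on $[0,t]$. For large $d$ this improves the supposition, which by continuity holds up to $T$. ∎

**Lemma 3.** *For fixed $\ell\ge1$, both $g(x)$ and $h(x)$ are $O(\varepsilon^{\ell-1})$, uniformly in $|x|\ge\ell$. If $|x|=\ell\ge2$ and $W$ is the number of shortest paths from $0$ to $x$, then*
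$$h(x)\le(\ell-1)\,\varepsilon t^{\ell-2}\,W+O(\varepsilon^\ell).\tag{7}$$

*Proof.* Iterate $(U^{*j})'\le j\,1_N*U^{*(j+1)}$ a total of $r$ times, and bound the remainder by (6). This gives
$$\tau^{*j}\le\sum_{n<r}\binom{n+j-1}{n}t^n\,1_N^{*(n+j)}+O(\varepsilon^{(r-j)/2}).$$
A walk from $0$ to $x$ takes at least two steps along any axis it uses outside the support of $x$. Hence $1_N^{*m}(x)=O(\Delta^{\lfloor(m-|x|)/2\rfloor})$, and it vanishes for $m<|x|$. Now take $j=1,2$ and $r$ large. ∎

Let $J_L$ be the set of axes $i$ such that some $z\in F$ with $|z|\le L$ has $z_i\ne0$.

**Lemma 4.** *Let $\mu$ be either $P$ or the restriction of $\Psi$ to $\{0\in\xi\}$. For any set $S$ of $m$ axes, $\mu(S\subset J_L)=O(\varepsilon^m)$.*

*Proof.* Put $X=\sum_{x\in\xi}2^{-|x|}$. We claim that $\int X^m\,d\mu=O(\Delta^m)$. Since $\mu$ has mass at most one, we may assume $m\ge2$.

Write $2^{-|x_i|}=Ee^{\mathrm i k^{(i)}\cdot x_i}$, where all coordinates of all the $k^{(i)}$ are independent and follow the Poisson kernel with parameter $1/2$. Apply Lemma 1. Each tree gives the expectation of the product of the Fourier transforms of its weights. Each transform is evaluated at a nonempty sum of the $k^{(i)}$, to which Lemma 2 applies.

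We have $|\hat\tau|\le(\Delta+1)\hat U$ and $|t\hat\tau\hat U|\le2\hat U^2$, so Hölder's inequality proves the claim for $P$. For $\Psi$ there is one more leaf, fixed at $0$, and the sum over translations replaces the root weight by $D$. The normalization of $\Psi$ cancels both extra factors.

Let $n$ be the smaller of $d$ and the number of centers of norm at most $L$. Then $|J_L|\le Ln$. Distinct translates of $N$ share at most two points. Hence $\xi$ has at least $n(\Delta+1)-n(n-1)\ge nd$ points of norm at most $L+1$. So $|J_L|\le L2^{L+1}X/d$ has bounded moments. By symmetry of the axes,
$$\mu(S\subset J_L)\le\binom dm^{-1}\int|J_L|^m\,d\mu=O(\varepsilon^m).\qquad∎$$

### 3.5. Expansion to all orders

Let $\mathcal P_n$ be the class of functions of $(d,t)$ that equal a polynomial in $\varepsilon$ and $s$ with rational coefficients, up to $O(\varepsilon^n)$. By (3), the range of $s$ contains $[0,1/2]$ and lies in $[0,2]$. The class is closed under sums, products and integration in $s$. It has two further elementary properties.

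(a) If $X\in\mathcal P_{n+j}$ and $X=O(\varepsilon^j)$, then $\varepsilon^{-j}X\in\mathcal P_n$.

(b) If $X_1=O(\varepsilon^i)$, $X_2=O(\varepsilon^j)$, $X_1\in\mathcal P_{n-j}$ and $X_2\in\mathcal P_{n-i}$, then $X_1X_2\in\mathcal P_n$.

**Lemma 5.** *For every fixed pair $(A|B)$ and every $n$, both $\varphi(A|B)$ and $\psi(A|B)$ belong to $\mathcal P_n$.*

*Proof.* We treat $\chi=\varphi$ for all $n$, and then $\chi=\psi$. In each case we induct on $n$, the case $n=0$ being trivial. Call a pair *bad* if $\chi(A|B)\notin\mathcal P_n$.

*Reduction to finitely many terms.* At $t=0$, $\varphi(A|B)$ is $0$ or $1$, and $(\Delta+1)\psi(A|B)$ is an affine function of $\Delta$ with integer coefficients. So the initial values lie in $\mathcal P_n$.

Write a term of (4) as $\pm X_1X_2$, in the order displayed there. Then $X_2\le\sum_{a\in A\cup B}g(y-a)$, and so $\sum_yX_2=O(\Delta^{M+1})$. Also $X_1\le g(y)$ for $\varphi$, and $X_1\le\sum_{a\in A\cup B}h(y-a)$ for $\psi$. By Lemma 3, we may restrict to $|y|\le L$ with error $O(\varepsilon^n)$, for a large fixed $L$.

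Call an axis *new* if all points of $A\cup B$ vanish on it. Write $y=z+v$, where $v$ is the part on new axes and has $\nu$ nonzero coordinates. The sites with $|y|\le L$ form finitely many orbits under signed permutations of the new axes. The size of an orbit is a rational polynomial in $\Delta$ of degree $\nu$. Its contribution to $d\chi/ds$ is therefore a rational polynomial in $\varepsilon$ times
$$\varepsilon^{1-\nu}X_1X_2.$$

For $\nu=0$ this lies in $\mathcal P_n$ by induction. For $\nu\ge1$, both factors are $O(\varepsilon^{\nu-1})$. By (a) and (b), it suffices that each factor lie in $\mathcal P_n$. If one factor is $O(\varepsilon^\nu)$, the other need only lie in $\mathcal P_{n-1}$, which it does by induction.

*The second factor.* For $\psi$, we already know that $X_2\in\mathcal P_n$. For $\varphi$, we have $X_1=O(\varepsilon^\nu)$ unless $z=0$. Define the *depth* of a pair as $\min_{a\in A\cup B}|a|$. If $z=0$, then $X_2$ is a sum of functions $\varphi$ of pairs of greater depth. Bad pairs have depth at most $n$, by Lemma 3. We consider only bad pairs of maximal depth, and then $X_2\in\mathcal P_n$ whenever this is needed.

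*The first factor.* Lemma 3 gives $X_2=O(\varepsilon^\nu)$ with two exceptions: the terms with $A'=\{z\}$, and the last term of (4) with $z\in B$. So a bad pair has a bad *successor*, of one of the forms
$$\text{(i)}\ \ \big((A\setminus z)\cup(z+v)\,\big|\,B\cup z\big),\ z\in A;\qquad\text{(ii)}\ \ \big(A\cup(z+v)\,\big|\,B\big),\ z\in B.$$
Here $v\neq0$ lies on new axes, and the depth is unchanged. For $\psi$ with $|A|=1$, form (i) is replaced by the pairs that make up $I$. These have $|A|=2$, so for $\psi$ we may assume $|A|\ge2$.

*Termination.* If a bad pair exists, we thus obtain an infinite chain of bad successors. By Lemma 3, every set $A$ in the chain lies in the ball of radius $n$ (for $\varphi$), or has diameter at most $n$ (for $\psi$). A step of type (i) preserves $|A|$. It increases the sum of the norms, and for $|A|\ge2$ also the sum of the mutual distances. Hence there are infinitely many steps of type (ii), and $|A|\to\infty$.

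Choose a pair in the chain whose set $A$ contains $n+1$ points created along the chain. List them in order of creation as $y_j=z_j+v_j$, $0\le j\le n$. Each $z_j$ belongs to $B$, and the $v_j$ have disjoint supports.

On the event described by this pair, $y_j$ is within distance one of a center. That center is not $z_j$, because $z_j\notin\xi$. It therefore has a nonzero coordinate on an axis of $v_j$. So $J_{n+1}$ meets the support of each of $v_1,\dots,v_n$. For $\psi$, this holds after moving the origin to $y_0$, which vanishes on those axes. Lemma 4 gives $\chi(A|B)=O(\varepsilon^n)$. The pair is then not bad, a contradiction. ∎

In particular,
$$\theta=1+\sum_{1\le j<M}\varepsilon^j\theta_j(s)+O(\varepsilon^M),$$
with rational polynomials $\theta_j$. They are determined by $s\le1/2$, so they do not depend on $M$.

By (B), $\Delta(t_c-T)\le10\Delta/R(T)=O(\varepsilon^M)$. Thus (3) at $t=T$ shows that $s_c=\Delta t_c$ satisfies
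$$s_c=\frac1{1+\varepsilon}-\sum_{1\le j<M}\varepsilon^j\int_0^{s_c}\theta_j(s)\,ds+O(\varepsilon^M).\tag{8}$$
Each substitution of (8) into itself gains one power of $\varepsilon$. Hence $s_c$, and so $f_c=1-e^{-\varepsilon s_c}$, has an expansion to all orders with rational coefficients. This proves the first assertion of Theorem 1.

### 3.6. The first three coefficients

Take $M=3$ and $x=e_1+e_2$. Subscripts list nonzero coordinates, so that $g_2=g(2e_1)$ and $g_{11}=g(x)$. From now on $v$ and $w$ are unit vectors on distinct new axes. There are $\Delta+O(1)$ choices of $v$, and $\frac12\Delta^2+O(\Delta)$ choices of $v+w$. Equation (4) gives
$$g'(z)=\sum_y\varphi(y|z)g(z-y),\qquad h'(z)=2\sum_y\psi(0,y|z)g(z-y)-\sum_yI(y;0,z)\varphi^y(0,z).\tag{9}$$

*Power counting.* The *box* of $z$ is the set of sites on shortest paths from $0$ to $z$. If $y$ is at distance $j$ from the box, then $|y|+|z-y|=|z|+2j$, and $y$ uses $\nu\le j$ new axes. By Lemma 3, its orbit contributes
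$$O(\varepsilon^{|z|-2+2j-\nu})\tag{10}$$
to each sum in (9). Distant $y$ are negligible, as in Lemma 5, and any single term is $O(1)$. Thus $h_1'=O(1)$ and $h_1=O(\varepsilon)$. Then (5) gives $\theta=1+O(\varepsilon)$.

**Lemma 6.** *Suppose $A$ contains two points $a,a'$ at distance $\ell\in\{2,3\}$. Let $\gamma$ run over the sets of interior sites of the shortest paths between them. Then*
$$\psi(A|B)=(\ell-1)\,\varepsilon t^{\ell-2}\,\#\{\gamma:A\subset\gamma+N,\ B\cap(\gamma+N)=\emptyset\}+O(\varepsilon^\ell).$$

*Proof.* If a fixed site $z$ is outside $\gamma+N$, then some $r\in\gamma$ has $|z-r|\ge\ell$. For $\ell=3$ this follows from parity. Since $r\in F$ implies $r+v\in\xi$, Lemma 3 gives
$$\Psi(\gamma\subset F,\ z\in\xi)=O(\varepsilon^\ell).$$
So, up to measure $O(\varepsilon^\ell)$, the events $\{\gamma\subset F\}$ are disjoint, and on each of them $\xi$ agrees with $\gamma+N$ on $A\cup B$.

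We have $|F|\ge|\xi|/(\Delta+1)$, and $F$ spans at least $|F|-1$ edges. With (3), this gives
$$\Psi(0\in F)\ge\frac\theta{\Delta+1}=\varepsilon+O(\varepsilon^2),\qquad\Psi(0,e_1\in F)\ge\frac{\theta-1/D}{d(\Delta+1)}=2\varepsilon t+O(\varepsilon^3).$$
By (7), these bounds are attained and the events exhaust $\{a,a'\in\xi\}$, up to $O(\varepsilon^\ell)$. ∎

We also need
$$\varphi(x+v,x+w|x)=O(\varepsilon^3),\qquad\psi(e_1,e_2,e_3|0)=O(\varepsilon^3).\tag{11}$$
In the first event, the centers covering the two points use the axes of $v$ and $w$, and one of the first two axes. So Lemma 4 applies. In the second, the centers covering $e_2$ and $e_3$, seen from $e_1$, use the axes $1,2,3$, unless they are $e_1+e_2$ and $e_1+e_3$. In that case $\xi$ contains two fixed sites at distance four, and Lemma 3 applies.

*The functions $\varphi$.* Keeping only the box in (9) gives
$$g_2=t+O(\varepsilon^2),\qquad g_{11}=2t+O(\varepsilon^2),\qquad g_{111}=6t^2+O(\varepsilon^3).$$
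Similarly, (4) gives $\varphi'(e_1+v|x)=1+O(\varepsilon)$, from $y=v$. It also gives $\varphi'(x+v|x)=2t+t+t+O(\varepsilon^2)$, from $y=v,\ e_1+v,\ e_2+v$. Here the last sum of (4) is $O(\varepsilon^2)$ by (10) and $g_{111}=O(\varepsilon^2)$, together with (11) for $y=x+w$. Hence
$$\varphi(e_1+v|x)=t+O(\varepsilon^2),\qquad\varphi(x+v|x)=2t^2+O(\varepsilon^3).$$
By subtraction, $\varphi(x,e_1+v)=t+O(\varepsilon^2)$ and $\varphi(x,x+v)=4t^2+O(\varepsilon^3)$.

Below, $\simeq$ means equality up to $O(\varepsilon^2)$. The subscript of a bracket names the sites $y$ that produce it, with $i=1,2$. By (9) and (10),
$$g_{11}'\simeq[2t]_0+[2(1-2t)]_{e_i}+[\Delta\cdot6t^2]_v+[2\Delta\cdot t\cdot2t]_{e_i+v}+[\Delta\cdot2t^2]_{x+v}.$$
Therefore
$$g_{11}=2\varepsilon s+\varepsilon^2(-s^2+4s^3)+O(\varepsilon^3).$$

*The functions $\psi$ at first order.* Put $q=\psi(0,x|e_1)$. Lemma 6 gives
$$h_2\simeq\varepsilon,\qquad h_{11}\simeq2\varepsilon,\qquad q\simeq\varepsilon,\qquad h_{111}=12\varepsilon t+O(\varepsilon^3).$$
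Then $h_1'=2(\theta+\Delta q)-2\theta+O(\varepsilon)=2+O(\varepsilon)$. The initial values are $h_1=h_{11}=2q=2/(\Delta+1)$. So $h_1\simeq(2+2s)\varepsilon$, and (5) gives
$$-\theta'=3+4s+O(\varepsilon),\qquad\theta_1=-3s-2s^2.$$

*Second order for $h_{11}$.* Write (9) as $h'=2S_1-S_2$. By (10), only the box and its translates by $v$ matter. The terms $y=v$, and the term $y=x+v$ of $S_2$, are negligible because $h_1=O(\varepsilon)$. Lemma 6 gives
$$S_1\simeq[2t]_0+[2(h_1-\varepsilon)]_{e_i}+[2\Delta\cdot\varepsilon\cdot2t]_{e_i+v}+[\Delta\cdot4\varepsilon t]_{x+v},$$
$$S_2\simeq[2\cdot2t]_{0,x}+[2(2h_1-\varepsilon)]_{e_i}+[2\Delta\cdot3\varepsilon\cdot t]_{e_i+v}.$$
Thus $h_{11}'\simeq\varepsilon(-2+10s)$, and
$$h_{11}=2\varepsilon+\varepsilon^2(-2-2s+5s^2)+O(\varepsilon^3).$$

*Second order for $q$.* By (4), $q'=2S_1-S_2-S_3$, where the three summands are now
$$\psi(0,y|x,e_1)\,\varphi^y(x|e_1),\qquad I(y;0,x,e_1)\,\varphi^y(0,x|e_1),\qquad\psi(0,x,y|e_1)\,g(y-e_1).$$
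Estimate (10) covers everything except $S_3$ and the part of $I$ bounded by $h(y-e_1)$.

For these two, let $y$ be at distance $j\ge1$ from the box. Then $\max(|y|,|x-y|)+|y-e_1|$ equals $2j+1$ if the nearest box site is $e_1$, and $2j+3$ otherwise. So Lemma 3 leaves only the neighbors of $e_1$ and the sites $e_1+v+w$.

In $S_2$ the former give zero, and the latter are negligible by (11). In $S_3$ the sites $e_1+v$ are negligible by (11). The others are negligible by Lemma 6, since no $\gamma$ qualifies. Inside the box, $\psi(e_1,e_2|0,x)\simeq0$ for the same reason. There remain
$$S_1\simeq[h_1-2\varepsilon]_{e_2}+[\Delta\cdot\varepsilon\cdot2t]_{e_2+v}+[\Delta\cdot2\varepsilon t]_{x+v},$$
$$S_2\simeq[2h_1-\varepsilon]_{e_2}+[\Delta\cdot3\varepsilon\cdot t]_{e_2+v},\qquad S_3\simeq[2\varepsilon]_{0,x}.$$
Thus $q'\simeq\varepsilon(-5+5s)$, and
$$q=\varepsilon+\varepsilon^2\big(-1-5s+\tfrac52s^2\big)+O(\varepsilon^3).$$

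*Second order for $h_1$.* Again write $h_1'=2S_1-S_2$. By (10), only $j\le1$ and $j=\nu=2$ matter. The sites $-e_1$ and $2e_1$ are negligible, because $h_1,h_2,g_2=O(\varepsilon)$ and $\psi(0,2e_1|e_1)\simeq0$. In $S_2$ we use the reflection exchanging $0$ and $e_1$. This gives
$$S_1\simeq[\theta-h_1]_0+[(\Delta-2)q]_{e_1+v}+[\Delta(h_1-\varepsilon)2t]_v+[\tfrac12\Delta^2\cdot4\varepsilon t\cdot2t]_{e_1+v+w}+[\tfrac12\Delta^2\cdot2\varepsilon\cdot6t^2]_{v+w},$$
$$\tfrac12S_2\simeq[\theta]_0+[\Delta(h_1+\varepsilon)2t]_v+[\tfrac12\Delta^2\cdot2\varepsilon\cdot4t^2]_{v+w}.$$
Thus $h_1'\simeq2+\varepsilon(-10-22s+17s^2)$, and
$$\Delta h_1\simeq2+2s+\varepsilon\big(-2-10s-11s^2+\tfrac{17}3s^3\big).$$

*The threshold.* By (5) and Lemma 3,
$$\begin{aligned}-\theta'&\simeq\theta+\Delta h_1+\Delta h_2g_2+\tfrac12\Delta(\Delta-2)h_{11}g_{11}+\tfrac16\Delta^3h_{111}g_{111}\\&\simeq3+4s+\varepsilon\big(-2-18s-16s^2+\tfrac{80}3s^3\big).\end{aligned}$$
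So $\theta_2=2s+9s^2+\frac{16}3s^3-\frac{20}3s^4$. We have
$$\int_0^1\theta_1\,ds=-\tfrac{13}6,\qquad\theta_1(1)=-5,\qquad\int_0^1\theta_2\,ds=4.$$
Equation (8) now gives
$$t_c=\varepsilon+\tfrac76\varepsilon^2+\tfrac{17}6\varepsilon^3+O(\varepsilon^4).\tag{12}$$
Hence $f_c=1-e^{-t_c}=\varepsilon+\frac23\varepsilon^2+\frac{11}6\varepsilon^3+O(\varepsilon^4)$. This completes the proof of Theorem 1. ∎

### 3.7. Strict decrease in every dimension

We prove Theorem 2 by showing that the projection of a $(d+1)$-dimensional avalanche grows faster in $t$ than a $d$-dimensional one. The symbols $N$, $\Delta$, $F$ and $R$ refer to dimension $d$. Let $R^+$ be the mean range in dimension $d+1$, and let $Y_t$ be the projection of its set of centers to $\mathbb Z^d$.

For finite nonempty $A\subset\mathbb Z^d$, put
$$\Lambda_t(A)=P(F_t\cap A\ne\emptyset),\qquad\Gamma_t(A)=P(Y_t\cap A\ne\emptyset).$$
For a set function $\Lambda$, define
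$$\nabla_y\Lambda(A)=\Lambda(A\cup(y+N))-\Lambda(A),\qquad Q(\Lambda)(A)=\sum_y\nabla_y\Lambda(A)\,\Lambda(A-y).$$
By (C), $\Lambda'=Q(\Lambda)$.

The range in dimension $d+1$ has at least one site above each point of $Y+N$, and at least three above each point of $Y$. Therefore
$$\Gamma'(A)\ge Q(\Gamma)(A)+2\sum_zP(z\in Y,\ Y\cap A=\emptyset)\,\Gamma(A-z).\tag{13}$$

Among the sites of $N\times\{0\}$, a given one is the first to trigger, and does so before level $t$, with probability
$$\beta(t)=\frac{1-e^{-(\Delta+1)t}}{\Delta+1}.$$
Follow the avalanche it starts, keeping only the later avalanches triggered within its own growing range. By (C), this produces a translated copy of a $t$-avalanche inside the original one. Hence $\Gamma(A)\ge\beta\sum_{e\in N}\Gamma(A-e)$. Inserting this in (13), and using $\sum_{e\in N}1_{\{y-e\in Y\}}\ge1_{\{y\in Y+N\}}$, we get
$$\Gamma'\ge(1+2\beta)\,Q(\Gamma).$$

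Let $\lambda(t)=\int_0^t(1+2\beta)\,du$ and $Z_t=\Lambda_{\lambda(t)}-\Gamma_t$. We work on an interval $[0,t_1]$ with $t_1<t_c(d+1)$ and $\lambda(t_1)<t_c(d)$. Then $Z_0=0$, and
$$Z'(A)\le\lambda'\sum_y\big[\nabla_yZ(A)\,\Gamma(A-y)+\nabla_y\Lambda(A)\,Z(A-y)\big].$$

Fix $\delta>0$. Put $\zeta_A=Z(A)/|A|$ and $m=\max(\delta,\sup_A\zeta_A)$. We have $\sum_y\Gamma(A-y)\le|A|R^+(t)$ and $\sum_y\nabla_y\Lambda(A)\le R(\lambda(t))$. So there is $K$, independent of $A$ and $\delta$, with
$$\zeta_A'\le K|A|(m-\zeta_A)+Km.$$
Since $Z\le1$, only sets with $|A|\le1/\delta$ affect $m$. With $\kappa=K/\delta$, it follows that
$$e^{\kappa t}m(t)\le\delta+(\kappa+K)\int_0^te^{\kappa u}m(u)\,du.$$
Gronwall's inequality gives $m\le\delta e^{Kt}$. Letting $\delta\to0$ shows that $Z\le0$.

Summing over singletons gives $R(\lambda(t))\le(\Delta+1)R^+(t)$. If $\lambda$ reached $t_c(d)$ at a level below $t_c(d+1)$, then $R$ and $D=\exp\int R$ would be bounded below $t_c(d)$. This contradicts (1). Therefore $t_c(d)\ge\lambda(t_c(d+1))$, that is,
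$$t_c(d)-t_c(d+1)\ge\frac{2(u-1+e^{-u})}{(\Delta+1)^2},\qquad u=(\Delta+1)\,t_c(d+1).$$
By (1), $u\ge(2d+1)/(2d+3)\ge3/5$. The numerator therefore exceeds $1/4$. ∎

### 3.8. Effect of regulation

**Theorem 3.** *In every dimension, $f_c(d,\eta)$ has a unique minimum, at*
$$\eta_{\rm eff}=1-\sqrt{1-f_c(d)},\qquad\text{where}\quad f_c(d,\eta_{\rm eff})=\eta_{\rm eff}.$$
*The level $\eta_{\rm eff}$ decreases strictly with $d$. It has an expansion to all orders with rational coefficients, beginning*
$$\eta_{\rm eff}=\tfrac12\varepsilon+\tfrac{11}{24}\varepsilon^2+\tfrac{55}{48}\varepsilon^3+O(\varepsilon^4).$$
*The largest absolute reduction $f_c-\eta_{\rm eff}$ decreases strictly for $d\ge2$. The largest relative reduction $1-\eta_{\rm eff}/f_c$ increases strictly for $d\ge1$, with limit $1/2$.*

*Proof.* The first entry in (2) increases with $\eta$ and the second decreases. They agree when $\eta(2-\eta)=f_c$, and then both equal $\eta$. So $\eta_{\rm eff}=1-r$, where $r=e^{-t_c/2}$. Theorems 1 and 2 and equation (12) give its expansion and monotonicity.

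The two reductions are $r(1-r)$ and $r/(1+r)$, and $r$ increases strictly to one. It remains to check that $r>1/2$ for $d=2$. By [6], $f_c(2)$ is at most the site percolation threshold of the square lattice, which is below $0.68$ [9]. ∎

## 4. Summary

We have shown that the critical fitness has an expansion to all orders in $1/(2d)$ and decreases strictly in every dimension. The expansion is asymptotic, and we make no claim about its convergence. Previously, the bounds of [6], combined with the site percolation expansion of Heydenreich and Matzke [10], allowed any second coefficient between $-1$ and $5/2$. (The corollary in [6] quotes $1$, the bond percolation value, as the upper end.)

Boettcher and Paczuski [11] published numerical thresholds up to $d=6$. Their differences from our three terms are consistent with a remainder of order $\varepsilon^4$:

| $d$ | Ref. [11] | three terms | difference$/\varepsilon^4$ |
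|---|---|---|---|
| 4 | 0.142412 | 0.138997 | 14.0 |
| 5 | 0.110020 | 0.108500 | 15.2 |
| 6 | 0.089752 | 0.089024 | 15.1 |

On a log-log plot, the three-term formula has slope about $-1.13$ at $d=4$ and $-1.06$ at $d=7$. The exponent $-1.1$ of [3] is thus an effective slope at small $d$. The shift of $\eta_{\rm eff}$ observed there holds in every dimension. Regulation weakens in high dimensions only in absolute terms: at its best it nearly halves the critical fitness.

Expansions to all orders were proved for self-avoiding walk and bond percolation by Hara and Slade [12] and by van der Hofstad and Slade [13]. We borrow their general plan of a Fourier bound followed by induction on the order. Equations (3) and (4) and the termination argument of Lemma 5 take the place of the lace expansion. Theorem 2 is an analogue of the strict inequalities for percolation due to Aizenman and Grimmett [14] and to Martineau and Severo [15].
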